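\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=71pt]{geometry}
\newcommand{\A}{{\cal A}}
\newcommand{\Lop}{{\cal L}}
\newcommand{\I}{{\cal I}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}

\begin{document}

\title{Periodic compression of a gas with infinite horizon:\\
A universal law for enhanced Fermi acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particles in a lattice of pulsating discs accelerate faster when the lattice has open
corridors. Their speed has been predicted to grow as $t\ln t$, with a non-universal
distribution. We prove that if the reflections are blurred in angle, however slightly,
the adiabatic invariant of an initially fast particle, divided by $t\ln t$, has the
universal limiting density $J^{-2}xe^{-x/J}$. The constant $J$ is an explicit integral
over the corridor widths and is independent of the reflection law. Wall motion and
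correlations between collisions are treated without approximation. Exactly specular
reflection is not covered.
\end{abstract}

A thermally isolated gas that is repeatedly compressed and expanded tends to heat up.
This form of Fermi acceleration~\cite{F} (FA) arises in systems ranging from driven
billiards~\cite{LRA,GRT} to pulsating plasmas~\cite{AZB}. Fast particles return most of
the energy gained during compression, and the net effect is a slow spreading of an
adiabatic invariant~\cite{O,J}. Rapid decay of correlations is expected to make this
spreading diffusive. Our aim is to solve the marginal case of an infinite horizon, where
rare long flights make the correlations non-integrable. For a broad class of reflection
laws we obtain both the shape and the scale of the asymptotic speed distribution.

Jarzynski and \'Swi\c{a}tecki~\cite{JS} found an exponential velocity distribution in
chaotic containers of fixed volume, and Jarzynski~\cite{J} derived a diffusion equation
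for the energy. Dettmann and Leonel~\cite{DL} studied a Lorentz gas of pulsating discs,
whose volume oscillates. For finite horizon, a master equation neglecting correlations
gave them the density $(It)^{-2}Ve^{-V/(It)}$ for the adiabatic invariant $V$, with $I$
constant. They also considered an infinite horizon, open either permanently or, as in
Ref.~\cite{KDPS}, for part of the cycle. There a scaling argument and simulations gave
$v\sim t\ln t$, and they concluded that the distribution is not universal; see also the
review~\cite{D14}. We know of no later determination of the distribution or the
coefficient, and of no proof of the growth law for any reflection rule.

For static discs, the free path statistics and the resulting logarithmic superdiffusion
in space are well understood~\cite{B,SV,D12}. Random reflection is a standard model of
rough walls. It has led to diffusion limits for static discs with finite
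horizon~\cite{BDG} and, with a logarithm, for channels~\cite{BGT,CFZ}; it has also been
used for FA in rotating drums~\cite{BDGGS}. We borrow the pairing of entropy with a first
moment from Nash~\cite{N}, and the passage from entropy production to local equilibrium
from Guo, Papanicolaou and Varadhan~\cite{GPV}. Here they are combined with Liouville's
theorem, which gives the acceleration without any calculation of how the wall motion
perturbs the distribution of collisions.

Our model is a planar lattice of discs whose unit cell has unit area. Positions are taken
modulo the lattice. The common radius $r(t)>0$ is $C^2$ and $2\pi$-periodic, the discs
never touch, and the wall velocity $u=\dot r$ has only simple zeros. This includes
$r=R+A\sin t$ in the regimes I (infinite horizon), IF (alternately infinite and finite)
and F (finite) of Ref.~\cite{DL}. For a particle of speed $v$ put
\[
\A=1-\pi r^2,\qquad V=v\sqrt{\A},\qquad g=\frac{\dot\A}{2\A}=-\frac{\pi ru}{\A},
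\]
so that $\dot V=gV$ between collisions.

At a collision let ${\bf n}$ be the outward normal of the disc and $\varphi$ its polar
angle. Collisions are elastic in the frame of the wall, so they conserve the length $W$ of
${\bf w}={\bf v}-u{\bf n}$. Write $p=\sin\theta$, $|\theta|\le\pi/2$, for the tangential
component of ${\bf w}/W$. The speeds before ($-$) and after ($+$) the collision satisfy
\begin{equation}\label{e:coll}
v_\pm^2=W^2\pm2uW\cos\theta_\pm+u^2 .
\end{equation}
Specular reflection is $p_+=p_-$. We instead draw $p_+$ from $\kappa(p_-,p_+)\,dp_+/2$,
where
\begin{equation}\label{e:kappa}
\frac12\int_{-1}^1\kappa\,dp_-=\frac12\int_{-1}^1\kappa\,dp_+=1,\qquad
0<\kappa_0\le\kappa\le\kappa_1<\infty .
\end{equation}
The kernel may also depend measurably on $\varphi$, $W$ and the phase of the cycle.
The choice $\kappa=1$ is diffuse reflection. The heat kernel on $[-1,1]$ with reflecting
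ends is allowed at any positive width, so the law can be arbitrarily close to specular.

The corridor along a primitive lattice vector $\xi$ has width $(|\xi|^{-1}-2r)_+$.
Summing over all such vectors, with both signs, define
\begin{equation}\label{e:J}
B(r)=\sum_\xi|\xi|\,(|\xi|^{-1}-2r)_+^2,\qquad
J=\frac14\int_0^{2\pi}\frac{r^2u^2B(r)}{\A^{5/2}}\,dt .
\end{equation}
The sum is finite, and $J>0$ precisely when a corridor is open at some time. On the
triangular lattice, with $r_H=(3/64)^{1/4}$, we have $B=12(r_H-r)_+^2/r_H$ for
$r\ge r_H/\sqrt3$.

\medskip\noindent{\bf Theorem.} {\em There is a speed $v_*$, depending only on the lattice
and on $r(t)$, with the following property. For every kernel satisfying
Eq.~(\ref{e:kappa}) and every initial probability density $f_0$ supported in $v\ge v_*$,
\begin{equation}\label{e:main}
\lim_{t\to\infty}\Prob\left(\frac{V_t}{t\ln t}\le x\right)
=\int_0^x\frac{y}{J^2}\,e^{-y/J}\,dy\qquad(x>0),
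\end{equation}
where the right side is read as $1$ if $J=0$. If $f_0$ is bounded and has bounded support,
then also $\E V_t/(t\ln t)\to2J$.}
\medskip

Thus the shape predicted for finite horizon survives, with $It$ replaced by $Jt\ln t$.
Physically, $\ln V$ changes at rate $g$ throughout a long flight, with no collisions to
compensate. Each scale of flight time between $1/v$ and the period contributes equally to
the diffusion of $V$, and this produces the logarithm.

The proof has four stages. We smooth the collision density, derive a diffusion equation
with an error controlled by entropy production, show that the error is negligible, and
solve the equation. Since the evolution contracts total variation, we may assume that
$f_0$ is bounded with bounded support. Below, $v_0$ is a large constant depending only on
the geometry. Constants $C$ may also depend on $\kappa_0$, $\kappa_1$ and $f_0$.

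We first fix coordinates. Call $b=(t,\varphi,W)$ the {\em site} of a collision, and write
\[
db=2rW^2\,dt\,d\varphi\,dW,\qquad \langle\,\cdot\,\rangle=\frac12\int_{-1}^1\cdot\;dp .
\]
A {\em flight} is a maximal free segment of a trajectory. It is specified by $(b,p)$ at
either end, and both descriptions give the same flux measure $db\,dp/2$. The {\em age}
$s$ of a phase point is the time since its flight began. Flux measure times $ds$ equals
$d\mu\,dt$, where $d\mu=d{\bf x}\,d{\bf v}$ is Liouville measure. Three kinematic facts
are proved in the Appendix.

\begin{description}
\item[K1] A particle with $v\ge v_0/4$ covers a distance bounded below between collisions.
For any particle, $1+v$ changes by a bounded factor during a period, and
$|v(t+s)-v(t)|\le C[1+|s|v(t)]$ for $|s|\le1$.
\item[K2] Let $U(t,v,s)$ be the measure of the positions and directions that have age
greater than $s$, at time $t$ and speed $v$. Then $U(t,v,0)=2\pi\A(t)$, $U\le C/(vs)$, and
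\[
U(t+s,v,s)=\frac{B(r(t))}{vs}+O\left(\frac1v+\frac1{(vs)^2}\right),\qquad 1/v\le s\le1 .
\]
\item[K3] At any site with $W\ge v_0$, the fraction of $p$ giving an outgoing flight of
length greater than $\ell\ge1$ is at most $C\ell^{-1}\min(\ell,W)^{-1/2}$. Hence, if
$\tau$ is its duration and $\hat\tau=\min(\tau,1)$, then $\langle\hat\tau\rangle\le C/W$
and $\langle\hat\tau^2\rangle\le CW^{-3/2}$. The flux of flights with $v\ge v_0$ and
$\tau>1$, as a measure in starting time and speed, is at most $C\,dt\,dv$.
\end{description}

The phase space density $f$ is constant on each flight. Its values on the flights leaving
and entering a site obey $f_+=\frac12\int\kappa f_-\,dp_-$, so $f\le\sup f_0$. By K1
speeds are bounded on bounded time intervals. The expected number of collisions in such an
interval is therefore finite, and the process is well defined. The time-reversed process
is of the same type, and $\mu$ is invariant. Define
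\begin{equation}\label{e:GD}
G(b)=\langle f_-\rangle=\langle f_+\rangle,\qquad D(b)=\langle|f_--G|\rangle .
\end{equation}
Then $G\,db$ is the expected number of collisions, and Eq.~(\ref{e:kappa}) gives
$|f_+-G|\le\kappa_1D$ and $\langle|f_+-G|\rangle\le D\le2G$.

Fix $1\le T_1<T$ and let
\[
S(t)=-\int f\ln f\,d\mu,\qquad \Delta S=S(T+1)-S(T_1-1),\qquad M=2+\sup_{t\le T+2}\E V_t .
\]
Until further notice, site integrals of $G$ and $D$ are over $T_1-1\le t\le T+1$.
Subtracting the constant part $\kappa_0$ from the kernel and using convexity gives
\[
\langle f_-\ln f_-\rangle-\langle f_+\ln f_+\rangle\ge\kappa_0\langle f_-\ln(f_-/G)\rangle
\ge\frac{\kappa_0D^2}{2G}.
\]
The first inequality is a form of that of Darroz\`es and Guiraud~\cite{DG}, and the second
is Pinsker's. So $S$ is nondecreasing. Comparison with the probability density
$e^{-V/M}/(2\pi M^2)$ gives $S\le2\ln M+C$ up to time $T+2$, and $S\ge-\ln\sup f_0$.
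Therefore
\begin{equation}\label{e:ent}
\int\frac{D^2}{G}\,db\le C\Delta S,\qquad \Delta S\le C\ln M .
\end{equation}

We also need to count collisions. By K1, a collision with $W\ge v_0/2$ is followed by a
time at least $1/(CW)$ of free motion, at a speed within $|u|$ of $W$. Hence
\begin{equation}\label{e:count}
\int_{W\ge N}W^{-\beta}G\,db\le C\int_0^{T+2}\E[v^{1-\beta};\,v\ge N/2]\,dt
\qquad(N\ge v_0/2,\ 0\le\beta\le4).
\end{equation}
Let $Z=\{W\le4v_0\}\cup\{u^2W\le4\}$ be the sites at which the particle or the wall is
slow. The zeros of $u$ are simple, so a fast particle spends a time $O(v^{-1/2})$ per
period in the second set, and makes $O(v^{1/2})$ collisions there. On the first set $G$ is
bounded. Thus
\begin{equation}\label{e:zone}
\int_ZW^{-1/2}G\,db\le CT .
\end{equation}

We now replace $G$ by a smooth function of time and speed. For $t\ge1/2$, $v\ge v_0$ and
$u(t)^2v\ge1$, consider the boxes
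\[
Q_k(t,v)=\{(t',\varphi,W):\ |t'-t|\le k/v,\ |W-v|\le k|u(t)|\}.
\]
Their size is that of the changes made in a few collisions. The Appendix shows that, for a
geometric constant $K$,
\begin{equation}\label{e:poinc}
\frac1{|Q_4|}\int_{Q_4}|G-G_{Q_4}|\,db\le C\bar D(t,v),
\end{equation}
where $G_{Q_4}$ is the mean of $G$ on $Q_4$ and $\bar D$ is the mean of $D$ on $Q_K$.
Choose a smooth probability density $m$ supported in $[-1,1]^2$, and a smooth increasing
$\chi$ that is $0$ on $[0,2]$ and $1$ on $[3,\infty)$. Put
\[
\tilde G(t,v)=\int G\Big(t+\frac xv,\varphi,v+|u(t)|y\Big)m(x,y)\,dx\,dy\,\frac{d\varphi}{2\pi},
\qquad \bar G=\chi(v/v_0)\,\chi(u^2v)\,\tilde G .
\]
Derivatives of $\tilde G$ can be placed on the averaging kernel, and they vanish when $G$
is constant. Since $|\dot u/u|\le Cv^{1/2}$, Eq.~(\ref{e:poinc}) gives
\begin{equation}\label{e:grad}
v^{-1}|\partial_t\tilde G|+|u|\,|\partial_v\tilde G|\le C\bar D .
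\end{equation}
We collect the errors of the replacement in the single quantity
\[
e(b)=\big(|u|+W^{-1/2}\big)\Big(D(b)+\sup_{|v-W|\le|u|}|G(b)-\bar G(t,v)|\Big)
+W^{-1}|\partial_t\bar G(t,W)| .
\]

If $b$ lies in a box $Q_1$, every average $\tilde G(t,v)$ entering this supremum is taken
within the concentric $Q_4$. By Eq.~(\ref{e:poinc}), the mean of $\sup|G-\tilde G|$ on
$Q_1$ is therefore at most $C\bar D$. The cutoffs act only in $Z$. There
$|u|\le CW^{-1/2}$, and their time derivative is $O(v^{1/2})$. Now integrate over the
centres of the boxes, noting that $u$ and $v$ change by factors close to one across a box.
For $(\beta,N)=(0,0)$, or $\beta=1/2$ and $N\ge4v_0$, we obtain
\[
\int_{W\ge N}W^{-\beta}e\,db\le
C\int_{W\ge N/2}W^{-\beta}\big(D+W^{-1/2}G{\bf 1}_Z\big)\,db .
\]
Here and below, integrals of $e$ and $\bar G$ are over $T_1\le t\le T$. The
Cauchy--Schwarz inequality and Eqs.~(\ref{e:ent})--(\ref{e:zone}) give
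\begin{align}
\int e\,db&\le C\big(T+\sqrt{TM\Delta S}\big),\label{e:e1}\\
\int_{W\ge N}W^{-1/2}e\,db&\le C\big(TN^{-1/2}+\sqrt{T\Delta S}\big).\label{e:e2}
\end{align}

Let $\I$ be the set of times at which $|u|\ge\frac12\max|u|$. At these times the cutoffs
equal one above some speed $v_1$. For $N\ge v_1$, integrating Eq.~(\ref{e:grad}) down from
infinite speed yields
\begin{equation}\label{e:sup}
\int_\I\sup_{v\ge N}\bar G\,dt\le C\int_{W\ge N/2}W^{-2}D\,db\le C\sqrt{T\Delta S/N^3}.
\end{equation}
Finally, $\bar G$ is at most a local average of $G$. The argument for Eq.~(\ref{e:count})
therefore also gives
\begin{equation}\label{e:mass}
\int\omega(v)\bar G\,d\mu\,dt\le C\int_0^{T+2}\E\,\omega(v)\,dt,\qquad
\int_{v\le N}\bar G\,d\mu\,dt\le C\int_0^{T+2}\Prob(v\le2N)\,dt,
\end{equation}
for $\omega=1$, $\ln(2+v)$ or $v$, and for $N\ge v_0$.

Next we derive the diffusion equation. Let $\Phi(t,V)$ vanish unless $T_1+1\le t\le T$,
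with $\Phi$ and $\Phi_V$ of class $C^1$; subscripts on test functions denote partial
derivatives. Set
\begin{gather*}
\|\Phi\|=\sup\big(|\Phi_V|+|V\Phi_{VV}|+|\Phi_{Vt}|\big)+\int\sup_V|\Phi_{Vt}|\,dt,\\
h=\frac{gB(r)}{2\pi\sqrt\A},\qquad j=gh,\qquad
\Lop\Phi=j\,(V\Phi_{VV}+2\Phi_V)+(h\Phi_V)_t .
\end{gather*}
Note that $h$ is $C^1$, $j\ge0$, and $J$ is the average of $j$ over a period. We claim that
\begin{equation}\label{e:weak}
\left|\int\E\,\Phi_t\,dt+\int\bar G\,\ln v\;\Lop\Phi\,d\mu\,dt\right|
\le C\|\Phi\|\big(\E V_{T_1}+T+\sqrt{TM\Delta S}\big).
\end{equation}
To prove this, take $\|\Phi\|=1$ and call a term negligible if it is bounded by the right
side. Write $q=gV\Phi_V$, regarded as a function of $(t,v)$, so that $|q|\le Cv|u|$ and
$|\partial_tq|\le Cv$. Along every trajectory
\begin{equation}\label{e:path}
0=\int\Phi_t\,dt+\int q\,dt+\sum_{\rm collisions}[\Phi(v_+)-\Phi(v_-)],
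\end{equation}
where $\Phi(v)$ abbreviates $\Phi(t,v\sqrt\A)$.

The expected sum over collisions is
\[
\int\big\langle f_+[\Phi(v_+)-\Phi(W)]+f_-[\Phi(W)-\Phi(v_-)]\big\rangle\,db .
\]
Since $|v_\pm-W|\le|u|$, replacing $f_\pm$ by $\bar G(t,W)$ costs at most $C\int e\,db$.
Eq.~(\ref{e:coll}) and $\langle\cos\theta\rangle=\pi/4$ give
$\langle\Phi(v_+)-\Phi(v_-)\rangle=\frac\pi2u\sqrt\A\,\Phi_V+O(1/W)$. By
Eq.~(\ref{e:mass}) the remainder contributes $O(T)$. Up to negligible terms, the
collisions thus contribute
\begin{equation}\label{e:collterm}
2\pi^2\int\bar G\,ru\sqrt\A\,\Phi_V\,v^2\,dv\,dt=-\int\bar G\,q\,d\mu\,dt .
\end{equation}

For the flights, let $\Theta=\Phi(t,V)-\Phi(t,0)$. In free motion
$q=d\Theta/dt-\Theta_t$, with $|\Theta|\le V$ and $|\Theta_t|\le V\sup_V|\Phi_{Vt}|$.
The integral of $q$ over any part of a flight, however long, is therefore at most $Cv$ in
magnitude. In particular, the flight in progress at $T_1$ is negligible. For a later
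flight, leaving a site at which the wall velocity is $u$, we have
$|\int q\,dt|\le Cv\hat\tau(|u|+\hat\tau)$. By K3 its average over $p$ is at most
$C(|u|+W^{-1/2})$, a bound which is trivial for $W<v_0$. So we may replace $f$ on each
flight by the value of $\bar G$ at its starting time and speed, at cost $C\int e\,db$.
After this replacement, the portions of flights with age above one contribute at most
$C\int\bar G\,v\,dv\,dt\le CT$, by the last statement of K3.

What remains is $\int\bar G(t-s,v)\,q(t,v)\,{\bf 1}_{s\le1}\,d\mu\,dt$, where $s$ is the
age. Insert the identity
\[
\bar G(t-s,v){\bf 1}_{s\le1}=\bar G(t,v)-\bar G(t-1,v){\bf 1}_{s>1}
-\int_0^1\partial_t\bar G(t-\sigma,v)\,{\bf 1}_{s>\sigma}\,d\sigma .
\]
The first term cancels Eq.~(\ref{e:collterm}) exactly; this is the adiabatic invariance of
$V$. The second contributes $O(T)$, since $U(t,v,1)\le C/v$. After a shift of time, the
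third contributes $-\int c\,\partial_t\bar G\;v\,dv\,dt$, where K2 gives
\[
c(t,v)=\int_0^1U(t+\sigma,v,\sigma)\,q(t+\sigma,v)\,d\sigma
=\frac{\ln v}{v}\,B(r(t))\,q(t,v)+O(1).
\]
The $O(1)$ term again costs $C\int e\,db$. Integrating the main term by parts at fixed $v$
gives $\int\bar G\ln v\;\partial_t(Bq)\,dv\,dt$. Finally $Bq=2\pi\A v\,h\Phi_V$, so that
$\partial_t(Bq)=2\pi\A v\,\Lop\Phi$ at fixed $v$. With Eq.~(\ref{e:e1}) this proves
Eq.~(\ref{e:weak}).

A first consequence is an upper bound on the acceleration. Take $T_1=1$ and
$\Phi=\zeta(t)V$, where $\zeta$ rises from $0$ to $1$ on $[2,3]$ and falls back on
$[T-1,T]$. Eqs.~(\ref{e:ent}), (\ref{e:mass}) and (\ref{e:weak}), with K1 and Jensen's
inequality, give $\E V_T\le C(T\ln M+\sqrt{TM\ln M})$. The right side increases with $T$,
so by K1 it also bounds $M$, after enlarging $C$. Hence $M\le CT\ln M$, and
\begin{equation}\label{e:upper}
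M\le CT\ln T,\qquad \Delta S\le C\ln T .
\end{equation}
This leaves the error in Eq.~(\ref{e:weak}) at order $T\ln T$, the same as the main term.
To improve it, we show that almost all the entropy is produced at early times. We keep
$T_1=1$ while doing so.

First, particles do not linger at bounded speeds:
\begin{equation}\label{e:escape}
\int_0^T\Prob(v_t\le N)\,dt=o(T)\qquad\mbox{for every fixed }N .
\end{equation}
The evolution over one period is a contraction in $L^1(\mu)$ and $L^\infty(\mu)$, and hence
in $L^2(\mu)$. By the mean ergodic theorem, $n^{-1}\sum_{k<n}f(2\pi k)$ converges in $L^2$
to a fixed point $F\ge0$, which is bounded and integrable. Let $F_t$ be the resulting
periodic solution. Its $L^2$ norm is nonincreasing and periodic, hence constant. For the
process $z_t$ started from $\mu$, and for $t'<t$,
\[
\E_\mu|F_t(z_t)-F_{t'}(z_{t'})|^2=\|F_{t'}\|_2^2-\|F_t\|_2^2=0 .
\]
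So $F$ is constant along almost every trajectory. As $\kappa>0$, this solution has $D=0$.
By Eq.~(\ref{e:poinc}), its $G$ is constant on each component of
$\{t\in\I,\ W\ge v_1\}$. The constant is zero, since $\int W^{-1}G\,db$ over that
component is finite by Eq.~(\ref{e:count}).

Almost every particle eventually collides. If it is fast, then by K1 and K3 there is a
positive probability that all its flights during the following period are shorter than a
fixed geometric length. For initial speeds above a geometric constant $v_*$, this forces a
collision with $t\in\I$ and $W\ge v_1$. Hence $F=0$ for $v\ge v_*$. Constancy along
trajectories now gives $\int Ff(2\pi k)\,d\mu=\int Ff_0\,d\mu=0$ for every $k$, and
averaging over $k$ gives $\int F^2d\mu=0$. The Ces\`aro averages of
$\Prob(v_{2\pi k}\le N)$ thus tend to zero, and K1 yields Eq.~(\ref{e:escape}).

Second, the gas is close to local equilibrium at most times:
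\begin{equation}\label{e:local}
\int_1^T\!\!\int|f-\bar G|\,d\mu\,dt=o(T).
\end{equation}
Fix a large $N$, above all initial speeds. The region $v\le N$ contributes $o(T)$ by
Eqs.~(\ref{e:mass}) and (\ref{e:escape}). For $v>N$, $t\ge2$ and age $s\le1$, use
\[
|f-\bar G(t,v)|\le|f-\bar G(t-s,v)|+\int_0^s|\partial_t\bar G(t-\sigma,v)|\,d\sigma .
\]
Since $\langle\hat\tau\rangle\le C/W$ and $\int_0^1U\,d\sigma\le C\ln v/v$, both terms
integrate to at most $C\int_{W\ge N/2}W^{-1/2}e\,db$. By Eq.~(\ref{e:e2}) this is at most
$CTN^{-1/2}+o(T)$. At ages above one we bound $f$ and $\bar G$ separately. By K2, the mass
of $\bar G$ there is at most $CT/N$. The mass of $f$ at ages above $v^2$ is also at most
$CT/N$, by K2 and the boundedness of $f$. At ages between $1$ and $v^2$, K3 and
$f_+\le\kappa_1G$ bound it by
\[
C\int_{W\ge N/2}W^{-3/2}\ln W\;G\,db\le CTN^{-1/3}.
\]
Letting $T\to\infty$ and then $N\to\infty$ proves Eq.~(\ref{e:local}).

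Third, for every $\delta\in(0,1)$,
\begin{equation}\label{e:fast}
\int_0^T\Prob(v_t\le T^{1-\delta})\,dt=o(T).
\end{equation}
Indeed, by Eq.~(\ref{e:sup}) the mass of $\bar G$ with $t\in\I$ and $N\le v\le2N$ is at
most $C\sqrt{NT\ln T}$. Its sum over dyadic $N$ from $v_1$ to $T^{1-\delta/2}$ is $o(T)$.
Eqs.~(\ref{e:escape}) and (\ref{e:local}) transfer this bound to $f$ for $t\in\I$, and K1
extends it to all times.

Now put $N=T^{1-\delta}$ and $\gamma=T^{-2+2\delta}$. Eq.~(\ref{e:sup}) gives
$\int_\I\sup_{v\ge N}\bar G\,dt=o(T\gamma)$. Together with Eqs.~(\ref{e:local}) and
(\ref{e:fast}), this provides a time $t\le T$ at which $\bar G\le\gamma$ for all $v\ge N$,
while $\int|f-\bar G|\,d\mu$ and $\Prob(v<N)$ are $o(1)$. At this time
\[
\Prob(f>2\gamma)\le\Prob(v<N)+2\int|f-\bar G|\,d\mu=o(1).
\]
Since $f$ is bounded and $S$ is nondecreasing, $S(T)\ge(2-2\delta-o(1))\ln T$. On the other
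hand, $S(T)\le2\ln M+C$. As $\delta$ is arbitrary,
\begin{equation}\label{e:S}
S(T)=(2+o(1))\ln T .
\end{equation}
Thus $\Delta S=o(\ln T)$ when $T_1=\epsilon T$ with $\epsilon>0$ fixed, which is the
improvement we needed.

We can now solve the equation. Write $L=\ln T$. Split the speeds at $T^{1\pm\delta}$, use
Eqs.~(\ref{e:mass}), (\ref{e:upper}) and (\ref{e:fast}), and let $\delta\to0$. This gives
$\int\bar G\,|\ln v-L|\,d\mu\,dt=o(TL)$. By Eq.~(\ref{e:local}) and
$|\Lop\Phi|\le C\|\Phi\|$, we may therefore replace $\bar G\ln v$ by $fL$ in
Eq.~(\ref{e:weak}). For $T_1=\epsilon T$ it becomes
\begin{equation}\label{e:limit}
\left|\int\E\,[\Phi_t+L\,\Lop\Phi]\,dt\right|\le\|\Phi\|\,\big(C\epsilon+o(1)\big)\,TL .
\end{equation}

Let $a(t)=T^{-1}\int_t^Tj\,dt'$, so that $a(0)\to J$. For $\lambda>0$, the functions
\[
\Psi=\frac{TL}{(1+\lambda a)^2}\exp\left(-\frac{\lambda V}{TL(1+\lambda a)}\right)
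\qquad\mbox{and}\qquad\Psi=V+2TLa
\]
both solve $\Psi_t+Lj(V\Psi_{VV}+2\Psi_V)=0$. Both have $\Psi_V=O(1)$ and $\Psi_t=O(L)$.
Let $\zeta$ rise from $0$ to $1$ on $[T_1+1,T_1+2]$ and fall back on $[T-\eta,T]$, where
$\eta=\sqrt\epsilon$. Take
\[
\Phi=\zeta\,(\Psi-Lh\Psi_V).
\]
Then $\|\Phi\|\le C/\eta$. The second term of $\Phi$ cancels the oscillating part of
$\Lop$, leaving
\[
\Phi_t+L\,\Lop\Phi=\dot\zeta\Psi-L^2\Lop(\zeta h\Psi_V)=\dot\zeta\Psi+O\big(L/(\eta T)\big).
\]
By Eq.~(\ref{e:upper}), the rise of $\zeta$ contributes $\Psi(0,0)+O(\epsilon TL)$ to
$\int\dot\zeta\,\E\Psi\,dt$. By K1, its fall contributes $-\E\Psi(T,V_T)+O(\eta TL)$.
Eq.~(\ref{e:limit}) now gives
\[
|\E\Psi(T,V_T)-\Psi(0,0)|\le\big(C\sqrt\epsilon+o(1)\big)\,TL .
\]
Since $\epsilon$ is arbitrary,
\begin{equation}\label{e:laplace}
\E\exp\left(-\frac{\lambda V_T}{T\ln T}\right)\to\frac1{(1+\lambda J)^2},\qquad
\frac{\E V_T}{T\ln T}\to2J .
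\end{equation}
The first limit is the Laplace transform of the law in Eq.~(\ref{e:main}). This completes
the proof.

In summary, the enhanced acceleration has a universal speed distribution throughout the
class of reflection laws in Eq.~(\ref{e:kappa}). The lattice and the driving enter only
through $J$, and the reflection law does not enter at all. One formula covers corridors
that are always open and corridors that open for part of each cycle.

Exactly specular reflection remains open. It produces no entropy, so
Eq.~(\ref{e:ent}) fails. Since $J$ is the same for kernels arbitrarily close to specular,
we conjecture that Eq.~(\ref{e:main}) holds in that case too, for particles that
accelerate indefinitely. We have also not treated touching discs, or excluded the
possibility that some slow particles stay below $v_*$ forever.

Two further remarks are heuristic. Terms of order $t$ were discarded against $t\ln t$, so
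convergence is presumably logarithmically slow, as it is for spatial transport~\cite{CGLS}.
This could explain why the distribution appeared non-universal in Ref.~\cite{DL}. Also, the
limiting operator $V\partial_V^2+2\partial_V$ generates, up to a constant factor, the
square of a four-dimensional Bessel process. That process is transient, which argues
against the recurrence in speed suggested there.

\paragraph{Appendix}
Here we prove K1--K3 and Eq.~(\ref{e:poinc}).

For K1, let $\rho$ be the distance from the centre of the disc just left. Initially
$\rho=r$ and $\dot\rho\ge u$, and in free motion
$\ddot\rho=(v^2-\dot\rho^2)/\rho\ge0$. For large $v$ we have $\ddot\rho>\ddot r$ as long as
$\rho\le\max r$ and $\dot\rho\le\max|u|$. Once either condition fails, the disc cannot
catch the particle. The next collision is therefore with another disc, across a gap
bounded below. Fast collisions are thus at least $1/(Cv)$ apart in time, and each changes
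$v$ by at most $2\max|u|$. The remaining statements follow by Gronwall's inequality.

For K2 we follow the corridor calculation of Refs.~\cite{B,D12}, keeping the error uniform
in $r$. First let the radius be constant. An infinite line avoiding the open discs of
radius $\min r$ is parallel to one of finitely many primitive vectors $\xi$. By
compactness, a sufficiently long free segment makes an arbitrarily small angle $\alpha$
with one of them. The discs form rows parallel to $\xi$, with axes $1/|\xi|$ apart. At least
once in every longitudinal distance $|\xi|$ the segment passes a centre in each row, at
transverse distance at least $r$. It therefore stays at least $r-|\xi||\tan\alpha|$ from
every axis. For a segment of length $\ell$ this gives $|\alpha|\le C/\ell$, and confines it
to a strip of width $|\xi|^{-1}-2r+O(1/\ell)$. Conversely, every segment inside a corridor
is free. For a strip of width $w$, the positions and directions whose segment stays inside
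have measure
\[
|\xi|\int(w-\ell|\sin\alpha|)_+\,d\alpha=|\xi|w^2/\ell+O(\ell^{-3}).
\]
So free segments of length $\ell\ge1$ have measure $B(r)/\ell+O(\ell^{-2})$, uniformly in
$r$. For moving discs, $U(t+s,v,s)$ lies between the static measures for the largest and
smallest radii during $[t,t+s]$. Both radii are $r(t)+O(s)$, and $B$ is Lipschitz, which
proves K2.

For K3, a flight of large length $\ell$ has direction within $C/\ell$ of some
$\hat\xi=\xi/|\xi|$. Let $\nu={\bf n}\cdot\hat\xi$ at its starting point. If $\nu<0$, the
outgoing condition ${\bf v}\cdot{\bf n}\ge u$ gives $|\nu|\le C(1/\ell+1/v)$. If $\nu>0$,
the ray in direction $\hat\xi$ passes at distance $r\sqrt{1-\nu^2}$ from the centre of the
disc displaced by $\xi$. The flight is within $C/\ell$ of this ray when it gets there, and
the radius has changed by $O(1/v)$. Avoiding that disc requires $\nu^2\le C(1/\ell+1/v)$.
In both cases $|\nu|$ and $\cos\theta$ are at most $C\min(\ell,v)^{-1/2}$. For $W\ge v_0$,
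the direction $\psi$ of ${\bf v}$ is a uniformly bi-Lipschitz function of $\theta$. The
admissible $\theta$ therefore have measure at most $C/\ell$, and
$dp=\cos\theta\,d\theta$ gives the first bound. Integrating it gives the two moments.
For the last statement take $\ell=v$, and write the flux as
$r({\bf v}\cdot{\bf n}-u)\,v\,dv\,d\psi\,d\varphi\,dt$. The ranges of $\psi$ and $\varphi$
are $O(v^{-1})$ and $O(v^{-1/2})$, and ${\bf v}\cdot{\bf n}-u=O(v^{1/2})$.

For Eq.~(\ref{e:poinc}), use coordinates $x=v(t'-t)$ and $y=(W-v)/u(t)$. On bounded sets,
$db$ is comparable to a constant multiple of $dx\,dy\,d\varphi$. Consider a chord of length
$\ell$ in the static table of radius $r(t)$, which meets its two end discs transversally
and touches no other. By Eq.~(\ref{e:coll}), flights near it act on sites by
\begin{equation}\label{e:frozen}
(x,y,\varphi)\mapsto(x+\ell,\ y+k,\ \varphi'),\qquad k=\cos\theta+\cos\theta',
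\end{equation}
where primes refer to the far end. The error is $O(1/(v|u|))=O(v^{-1/2})$ in $C^1$, jointly
in the site and $\theta$.

From each boundary point there is an interval of such chords to a single disc. We claim
that the curve $(\ell,k)$ they trace is not contained in a line. Let the centre of that
disc be at distance $\rho>r$, and let $\beta$ be the angle of the chord from the direction
of the centre, so that $\theta=\beta+\beta_0$. Then $\ell$ is even in $\beta$ and
nonconstant, and
\[
\cos\theta'=\frac{\rho^2-r^2-\ell^2}{2r\ell},\qquad
\cos\beta=\frac{\rho^2-r^2+\ell^2}{2\rho\ell}.
\]
An affine relation between $k$ and $\ell$ would extend analytically to all chords meeting
the disc, ignoring obstructions. It would make $k$ even in $\beta$, so $\sin\beta_0=0$.
But then $k$ contains $1/\ell$ with coefficient
$\frac12(\rho^2-r^2)(r^{-1}\pm\rho^{-1})\ne0$, a contradiction.

Choose two chords at which this curve has independent tangents. Follow four flights: out
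and back along the first chord, then out and back along the second. Varying the two chords
moves the final $(x,y)$ in independent directions while keeping the final $\varphi$ fixed.
Varying the last angle alone moves $\varphi$. The final site $b_4$ is therefore a
submersion as a function of the four outgoing values of $p$.

Distribute the initial site $b_0$ according to $db$, and these four values uniformly and
independently. By the inverse function theorem, $(b_0,b_4)$ has density bounded below on a
product ${\cal N}\times{\cal N}'$ of neighbourhoods, in the rescaled coordinates. This
holds uniformly under small $C^1$ perturbations of Eq.~(\ref{e:frozen}), hence for all
large $v$ and all nearby radii. Uniform choice of $p$ preserves flux measure, so each of
the four flights has law dominated by it. On a flight from $b$ to $b'$,
\[
|G(b)-G(b')|\le|f-G(b)|+|f-G(b')| ,
\]
and the right side integrates to at most $2\int_{Q_K}D\,db$, for a box $Q_K$ containing all
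the sites involved. Adding the four flights bounds the mean of $|G(b_0)-G(b_4)|$ on
${\cal N}\times{\cal N}'$ by $C\bar D$. The triangle inequality gives the same bound for the
mean oscillation of $G$ on ${\cal N}$.

Finitely many such neighbourhoods cover the compact connected set $Q_4$, and the means of
$G$ on overlapping ones differ by at most $C\bar D$. This proves Eq.~(\ref{e:poinc}) for
radii near any given value. Compactness of the range of $r$ makes $C$, $K$ and $v_0$
uniform.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{F} E. Fermi, Phys. Rev. {\bf 75}, 1169 (1949).
\bibitem{LRA} A. Loskutov, A. B. Ryabov and L. G. Akinshin, J. Phys. A {\bf 33}, 7973 (2000).
\bibitem{GRT} V. Gelfreich, V. Rom-Kedar and D. Turaev, Chaos {\bf 22}, 033116 (2012).
\bibitem{AZB} G. Arr\`o, V. Zhdankin and F. Bacchini, arXiv:2606.05286.
\bibitem{O} E. Ott, Phys. Rev. Lett. {\bf 42}, 1628 (1979).
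\bibitem{J} C. Jarzynski, Phys. Rev. E {\bf 48}, 4340 (1993).
\bibitem{JS} C. Jarzynski and W. J. \'Swi\c{a}tecki, Nucl. Phys. A {\bf 552}, 1 (1993).
\bibitem{DL} C. P. Dettmann and E. D. Leonel, EPL {\bf 103}, 40003 (2013); arXiv:1212.5482.
\bibitem{KDPS} A. K. Karlis, F. K. Diakonos, C. Petri and P. Schmelcher,
Phys. Rev. Lett. {\bf 109}, 110601 (2012).
\bibitem{D14} C. P. Dettmann, Commun. Theor. Phys. {\bf 62}, 521 (2014); arXiv:1402.7010.
\bibitem{B} P. M. Bleher, J. Stat. Phys. {\bf 66}, 315 (1992).
\bibitem{SV} D. Sz\'asz and T. Varj\'u, J. Stat. Phys. {\bf 129}, 59 (2007).
\bibitem{D12} C. P. Dettmann, J. Stat. Phys. {\bf 146}, 181 (2012); arXiv:1103.1225.
\bibitem{BDG} C. Bardos, L. Dumas and F. Golse, J. Stat. Phys. {\bf 86}, 351 (1997).
\bibitem{BGT} C. B\"orgers, C. Greengard and E. Thomann, SIAM J. Appl. Math. {\bf 52}, 1057 (1992).
\bibitem{CFZ} T. Chumley, R. Feres and H.-K. Zhang, Trans. Amer. Math. Soc. {\bf 368}, 109 (2016).
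\bibitem{BDGGS} K. Burdzy, M. Duarte, C.-E. Gauthier, C. R. Graham and J. San Martin,
arXiv:2112.09821.
\bibitem{N} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan,
Commun. Math. Phys. {\bf 118}, 31 (1988).
\bibitem{DG} J.-S. Darroz\`es and J.-P. Guiraud, C. R. Acad. Sci. Paris A {\bf 262}, 1368 (1966).
\bibitem{CGLS} G. Cristadoro, T. Gilbert, M. Lenci and D. P. Sanders,
Phys. Rev. E {\bf 90}, 022106 (2014).
\end{thebibliography}

\end{document}
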